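\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\back}[1]{\overleftarrow{#1}}

\begin{document}

\title{A short proof of the Ore-type theorem on spanning jellyfish}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em jellyfish} is a cycle with any number of pendant edges attached at one of its vertices. Kim, Kostochka and Luo proved that for $n\geq 13$, a $2$-connected $n$-vertex graph has a spanning jellyfish whenever $d(u)+d(v)\geq \frac{2n-3}{3}$ for all nonadjacent $u,v$. Their proof combines a long analysis of the components left by a longest cycle with a new version of Woodall's Hopping Lemma.

We give a short self-contained proof that uses neither. It works for all $n\geq 3$ and needs only the weaker assumption that every three independent vertices have degree sum at least $n-1$. This bound is sharp for each $n\geq 8$. The same proof shows that a connected graph satisfying the weaker assumption has a spanning broom.
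\end{abstract}

\section{Introduction}

\subsection{Terminology and known results}

All graphs are finite and simple. We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$, and $\delta(G)$ for the minimum degree of a graph $G$. Let $\sigma_k(G)$ be the least degree sum of $k$ pairwise nonadjacent vertices of $G$, with $\sigma_k(G)=\infty$ if there are no such vertices. By $p(G)$ and $c(G)$ we denote the numbers of vertices in a longest path and in a longest cycle of $G$. For a forest we put $c(G)=0$.

By the theorems of Dirac~\cite{D} and Ore~\cite{O}, a graph $G$ with $n\geq 3$ vertices is hamiltonian if $\delta(G)\geq n/2$, or just $\sigma_2(G)\geq n$. In a connected graph, degrees near $n/3$ still force spanning subgraphs that resemble a path or a cycle. For instance, Gargano and Hammar~\cite{GH} (see also~\cite{GHHSV}) showed that a connected $n$-vertex graph with $\sigma_3(G)\geq n-1$ has a spanning {\em spider}, that is, a spanning tree in which at most one vertex has degree above $2$. A {\em broom} is a path with any number of pendant edges attached at one of its ends, so it is a special spider. Chen, Ferrara, Hu, Jacobson and Liu found the minimum degree that forces one.

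\begin{thm}[\cite{CFHJL}]\label{chen}
For $n\geq 56$, each connected $n$-vertex graph $G$ with $\delta(G)\geq\frac{n-2}{3}$ has a spanning broom.
\end{thm}

A {\bf jellyfish} is a cycle with any number (possibly zero) of pendant edges attached at one of its vertices. Chen et al.~\cite{CFHJL} obtained spanning jellyfish in $2$-connected graphs under an additional restriction on $p(G)-c(G)$. Kim, Kostochka and Luo proved an exact Ore-type result with no such restriction.

\begin{thm}[\cite{KKL}]\label{kkl}
If $G$ is a $2$-connected graph with $n\geq 13$ vertices and $\sigma_2(G)\geq\frac{2n-3}{3}$, then $G$ has a spanning jellyfish.
\end{thm}

The only proof of Theorem~\ref{kkl} known to us is the original one. Most of it is spent showing that, in a counterexample, the vertices outside a suitable longest cycle are independent, and this requires separate treatment of vertices of low and high degree. The proof is then completed by a modified form of the Hopping Lemma of Woodall~\cite{W}.

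\subsection{Our results}

We give a much shorter proof, which also yields more.

\begin{thm}\label{main}
If $G$ is a $2$-connected graph with $n\geq 3$ vertices and $\sigma_3(G)\geq n-1$, then $G$ has a spanning jellyfish.
\end{thm}

{\em Theorem~\ref{main} implies Theorem~\ref{kkl}.} Indeed, as noted in~\cite{KKL}, adding the bound $\sigma_2(G)\geq\frac{2n-3}{3}$ over the three pairs of an independent triple gives $\sigma_3(G)\geq n-\frac32$. Since degrees are integers, $\sigma_3(G)\geq n-1$.

Our lemmas also give the following. It strengthens the spider theorem of~\cite{GH}, as well as the Ore-type condition for brooms in~\cite{KKL}.

\begin{thm}\label{broom}
If $G$ is a connected graph with $n$ vertices and $\sigma_3(G)\geq n-1$, then $G$ has a spanning broom.
\end{thm}

\begin{rem}
The example in~\cite{KKL}, with cliques of arbitrary sizes, shows that Theorem~\ref{main} is sharp for each $n\geq 8$. Split $n-2$ vertices into three cliques of size at least $2$, and add two vertices $u_1,u_2$. Join $u_1$ and $u_2$ to the cliques completely, except that in each clique one vertex is not joined to $u_1$ and another is not joined to $u_2$. This graph is $2$-connected and has $\sigma_3=n-2$. Every cycle avoids one of the cliques, and no vertex outside that clique is adjacent to all of it.
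\end{rem}

The proof starts from a longest path and has three cases, each settled by counting shifted neighborhoods. We describe them here together with the earlier ideas that they use. No earlier theorem is needed.

If $p(G)\leq c(G)+1$, then we swap vertices into a longest cycle and choose the center of the jellyfish by averaging, as in~\cite{KKL}. The new point is that one simultaneous round of swaps is enough, so no hopping is required. The independent sets and the degree-increasing exchange in this case go back to Bauer, Morgana, Schmeichel and Veldman~\cite{BMSV}.

If $c(G)+2\leq p(G)<n$, then $G$ is an extremal graph for a theorem of Enomoto, van den Heuvel, Kaneko and Saito~\cite{EHKS}, which excludes this case for connected graphs with $\sigma_3(G)\geq n$. The usual count behind that theorem holds with equality, and path rotations in the manner of P\'osa~\cite{P} turn this equality into a jellyfish.

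If $p(G)=n$, then we pass to a spanning theta graph and use the kind of count by which Bondy~\cite{B} studied longest cycles under the condition $\sigma_3(G)\geq n+2$. Here the new point is that, when there is no spanning jellyfish, each of the three paths of the theta graph saves one unit in the count. This covers exactly the gap between $n+2$ and $n-1$.

\medskip
The paper is organized as follows. Section~\ref{prelim} contains notation and one small lemma. Section~\ref{nopath} treats the first two cases. In Section~\ref{path} we treat the third and complete the proof of Theorem~\ref{main}. Theorem~\ref{broom} is deduced in Section~\ref{brooms}.

\section{Preliminaries}\label{prelim}

We write $u\sim v$ if $u$ and $v$ are adjacent. Paths and cycles carry an orientation. For a vertex $v$ of a path or cycle $R$, its successor and predecessor are $v^+$ and $v^-$, and for a set $S$ we let $S^{\pm}=\{v^{\pm}:v\in S\}$. The section of $R$ from $u$ to $v$ is denoted by $uRv$ when it follows the orientation and by $u\back{R}v$ when it goes against it. We put $N_R(v)=N(v)\cap V(R)$.

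A cycle {\bf misses} the vertices that are not on it. Thus $G$ has a spanning jellyfish if and only if some cycle contains a vertex adjacent to all vertices that the cycle misses. In a connected graph, this holds for every cycle that misses at most one vertex.

The next lemma is a form of Ore's argument~\cite{O}.

\begin{lemma}\label{ore}
Let $q_1\dots q_iq_1$ be a hamiltonian cycle of a graph $H$, and let $1\leq k<i$. If $H$ has no hamiltonian $q_k,q_i$-path, then $2\leq k\leq i-2$, $q_1\not\sim q_{k+1}$, and $d_H(q_1)+d_H(q_{k+1})\leq i$.
\end{lemma}

\begin{proof}
The paths $q_1\dots q_i$ and $q_{i-1}\dots q_1q_i$ show that $k\notin\{1,i-1\}$. Let $r_1,\dots,r_i$ be the sequence $q_1,\dots,q_k,q_i,q_{i-1},\dots,q_{k+1}$. Its consecutive terms are adjacent, except possibly $r_k=q_k$ and $r_{k+1}=q_i$. If $r_1\sim r_{\ell+1}$ and $r_i\sim r_\ell$ for some $\ell\neq k$, then cutting the cyclic sequence $r_1\dots r_\ell\, r_i\dots r_{\ell+1}\,r_1$ between $r_k$ and $r_{k+1}$ gives a hamiltonian $q_k,q_i$-path. So among $\ell=1,\dots,i-1$, only $\ell=k$ can have both adjacencies. Hence $d_H(r_1)+d_H(r_i)\leq i$, and the case $\ell=1$ shows that $r_1\not\sim r_i$.
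\end{proof}

\section{Graphs without a hamiltonian path}\label{nopath}

In this section, $G$ is a connected graph with $n\geq 3$ vertices and $\sigma_3(G)\geq n-1$. We write $p=p(G)$ and $c=c(G)$. Note that $p\geq 3$.

\subsection{The case $p\leq c+1$}

\begin{lemma}\label{swap}
If $p\leq c+1$, then $G$ has a spanning jellyfish.
\end{lemma}

\begin{proof}
Suppose not. Among all longest cycles, choose $C$ to maximize the degree sum of the set $Y=V(G)\setminus V(C)$. Let $k=|Y|=n-c\geq 1$. The set $Y$ is independent, since otherwise the connectivity of $G$ would give a path with $c+2$ vertices. Let $X\subseteq V(C)$ be the set of vertices with a neighbor in $Y$.

No path with vertex set $V(C)$ has both ends in $X$, since it would extend to a cycle with $c+1$ vertices or to a path with $c+2$ vertices. If $v,v^+\in X$, then $v^+Cv$ is such a path. If $v,w\in X$ and $v^+\sim w^+$, then $v\back{C}w^+v^+Cw$ is such a path. Using also the reverse orientation, we get that
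\begin{equation}\label{indep}
\mbox{\em $X$ is disjoint from $X^+\cup X^-$, and both $Y\cup X^+$ and $Y\cup X^-$ are independent.}
\end{equation}

\begin{claim}\label{deg}
If $y\in Y$ and $v\in Y\cup X^+$, then $2d(y)+d(v)\geq n-1$.
\end{claim}

\begin{proof}
Let $b$ be a vertex of least degree in $N(y)^+$, and let $w=b^-$. As $G$ has no spanning jellyfish, some $y'\in Y$ is not adjacent to $w$. In particular, $y'\neq y$ and $k\geq 2$. By~\eqref{indep}, the vertices $y,b,y'$ are independent, the sets $N(y)^+$, $N(b)^-$ and $N(y')$ lie in $V(C)\setminus\{w\}$, and the third set is disjoint from the first two. Therefore
\[
|N(y)^+\cap N(b)^-|\geq (n-1)-(c-1)=k\geq 2.
\]
Choose $z\neq b$ in this intersection. The cycle $y\,w\back{C}z^+\,bCz^-\,y$ has the vertices of $C$, with $y$ in place of $z$. By the choices of $b$ and $C$, we have $d(b)\leq d(z)\leq d(y)$. So the independent set $Y\cup X^+$ contains three vertices $y,b,z$ of degree at most $d(y)$. Two of them form an independent triple with $v$, and the claim follows.
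\end{proof}

Put
\[
S=X^+\cap X^-,\qquad U=V(C)\setminus(X^+\cup X^-),\qquad m=\min\{d(v):v\in Y\cup S\}.
\]
By~\eqref{indep}, $X\subseteq U$ and $N(v)\subseteq U$ for each $v\in Y\cup S$. Hence $|U|-m\geq 0$, and each vertex of $S$ has at most $|U|-m$ non-neighbors in $X$. Since $|S|\leq |X|$, some $x\in X$ has at most $|U|-m$ non-neighbors in $S$.

For $y\in Y$, let $R(y)=N(y)^+\cap N(y)^-\subseteq S$. Both $N(y)^+$ and $N(y)^-$ lie in $V(C)\setminus U$, so $|R(y)|\geq 2d(y)-(c-|U|)$. By Claim~\ref{deg},
\[
|R(y)\cap N(x)|\geq 2d(y)-(c-|U|)-(|U|-m)=2d(y)+m-c\geq n-1-c=k-1.
\]
As $x\in X$, at most $k-1$ vertices $y\in Y$ are not adjacent to $x$. So we can greedily assign to them distinct vertices $r(y)\in R(y)\cap N(x)$. Replace each $r(y)$ on $C$ by $y$. The two neighbors of $r(y)$ on $C$ are adjacent to $y$, and no vertex of $X$ is replaced, so the result is a cycle through $x$. It misses only neighbors of $x$, a contradiction.
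\end{proof}

\subsection{The case $p\geq c+2$}

\begin{lemma}\label{tight}
If $c+2\leq p<n$, then $G$ has a spanning broom. If in addition $G$ is $2$-connected, then $G$ has a spanning jellyfish.
\end{lemma}

\begin{proof}
Let $Q$ be any longest path, say from $a$ to $b$. Then $a\not\sim b$, and all neighbors of $a$ and $b$ lie on $Q$. Put $A(Q)=N(a)^-$ and $B(Q)=N(b)^+$. These sets are disjoint, since a common vertex $v$ would give the cycle $aQv^-\,b\back{Q}v^+a$ with $p-1$ vertices. Every vertex $v$ in one of them is an end of a path with vertex set $V(Q)$, namely of
\[
v\back{Q}a\,v^+Qb \quad\mbox{if } v\in A(Q),\qquad\qquad aQv^-\,b\back{Q}v \quad\mbox{if } v\in B(Q).
\]
So $v$ has no neighbor outside $Q$.

Let $y\notin V(Q)$. Then $a,b,y$ are independent, and $A(Q)$, $B(Q)$, $N(y)$ are disjoint subsets of $V(G)\setminus\{y\}$ of total size $d(a)+d(b)+d(y)\geq n-1$. Hence they partition $V(G)\setminus\{y\}$. It follows that
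\begin{equation}\label{part}
\mbox{\em $N_Q(y)$ equals $X(Q):=V(Q)\setminus(A(Q)\cup B(Q))$ for every $y\notin V(Q)$.}
\end{equation}
In particular, $X(Q)$ depends only on $V(Q)$. It is nonempty since $G$ is connected, and by the maximality of $Q$ it contains neither $a$, nor $b$, nor two consecutive vertices of $Q$.

We show that $Q$ can be chosen so that
\begin{equation}\label{goal}
\mbox{\em the last vertex $x$ of $X(Q)$ is adjacent to $a$ and to all vertices after $x$ on $Q$.}
\end{equation}

{\bf Case 1:} Some longest path $Q$ has its second vertex in $X(Q)$. We first check that $N(a)=X(Q)$ for every such path. Take $y\notin V(Q)$ and let $Q'=y\,a^+Qb$. This is a longest path avoiding $a$, with $X(Q')=N(a)$ and $B(Q')=B(Q)$. Let $v\in X(Q')\setminus\{a^+\}$. Then $v^-\in A(Q)$, so $v^-\notin B(Q')$. Also $v^-\notin X(Q')$, because $v\in X(Q')$. Thus $v^-\in A(Q')$, which means that $y\sim v$. This proves $X(Q')\subseteq X(Q)$. The roles of $Q$ and $Q'$ are symmetric, so $N(a)=X(Q')=X(Q)$.

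In particular, $a\sim x$, and all vertices of $A(Q)=X(Q)^-$ precede $x$. So all vertices after $x$ are in $B(Q)$. From $x^+\in B(Q)$ we get $b\sim x$. Now let $v$ be any vertex after $x$. The path $aQv^-\,b\back{Q}v$ has the same vertex set as $Q$ and also begins with $aQx$. The argument just given applies to it and yields $v\sim x$. This proves~\eqref{goal}.

{\bf Case 2:} No longest path $Q$, in either orientation, has its second vertex in $X(Q)$. Let $Q$ be a longest path and $v\in X(Q)$. If $v^-\in B(Q)$, then the longest path $v^-Qb\,v^{--}\back{Q}a$ has second vertex $v$, contrary to the case. Since $v^-\notin X(Q)$, we get $v^-\in A(Q)$, that is, $a\sim v$. So an end of any path with vertex set $V(Q)$ is adjacent to all of $X(Q)$. Every vertex of $V(Q)\setminus X(Q)$ is such an end, and again~\eqref{goal} holds.

\medskip
By~\eqref{part} and~\eqref{goal}, $x$ is adjacent to every vertex outside the path $aQx$. This gives a spanning broom. If $G$ is $2$-connected, then $|X(Q)|\geq 2$, because $X(Q)$ separates $a$ from $V(G)\setminus V(Q)$. So $x\neq a^+$, and the cycle $aQx\,a$ gives a spanning jellyfish.
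\end{proof}

\section{Proof of Theorem~\ref{main}}\label{path}

A {\bf theta graph} is the union of three internally disjoint paths with the same two ends.

\subsection{From a hamiltonian path to a theta graph}

\begin{lemma}\label{findtheta}
Let $G$ be a $2$-connected $n$-vertex graph with $\sigma_3(G)\geq n-1$. If $G$ has a hamiltonian path, then $G$ has a spanning theta graph or a spanning jellyfish.
\end{lemma}

\begin{proof}
Suppose that it has neither. In particular, $G$ is not hamiltonian. For a hamiltonian path $q_1\dots q_n$, let $q_i$ be the last neighbor of $q_1$ and let $q_j$ be the first neighbor of $q_n$. Then $3\leq i<n$ and $1<j\leq n-2$. Moreover $i\leq j$, since otherwise the path and the edges $q_1q_i$, $q_jq_n$ would form a theta graph. Choose the path so that $j-i$ is minimum, and let $H=G[\{q_1,\dots,q_i\}]$.

As $q_i$ is not a cut vertex, there is a largest $k<i$ such that $q_k$ has a neighbor outside $H$. A hamiltonian $q_k,q_i$-path of $H$, followed by $q_{i+1}\dots q_n$, would have the same $j$ and a larger $i$. So Lemma~\ref{ore} applies. It shows that $q_1$ and $q_{k+1}$ are nonadjacent vertices of $H-q_i$. All their neighbors are in $H$, so their degree sum in $G$ is at most $i$. Symmetrically, two nonadjacent vertices among $q_{j+1},\dots,q_n$ have degree sum at most $n-j+1$.

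These four vertices are independent and have degree sum at most $n+1$. Any three of them have degree sum at least $n-1$, so each has degree exactly $2$. Hence $n-1\leq 6$ and $4\leq i\leq j\leq n-3$, which forces $n=7$, $i=j=4$ and $k=2$. Then $N(q_1)=N(q_3)=\{q_2,q_4\}$ and, symmetrically, $N(q_5)=N(q_7)=\{q_4,q_6\}$. The neighbor of $q_2$ outside $H$ must be $q_6$, and the cycle $q_4q_1q_2q_6q_7q_4$ misses only neighbors of $q_4$, a contradiction.
\end{proof}

\subsection{From a theta graph to a jellyfish}

\begin{lemma}\label{theta}
Let $G$ be an $n$-vertex graph with $\sigma_3(G)\geq n-1$. If $G$ has a spanning theta graph, then $G$ has a spanning jellyfish.
\end{lemma}

\begin{proof}
Suppose not. Let $P_1,P_2,P_3$ be the paths of a spanning theta graph, let $x,y$ be their ends, and let $V_i$ be the set of interior vertices of $P_i$. Each $V_i$ is nonempty, since $G$ is not hamiltonian. Choose the theta graph and the numbering so that $|V_1|$ is minimum and, subject to this, $|V_2|$ is minimum. Orient $P_1$ and $P_2$ from $x$ to $y$, and $P_3$ from $y$ to $x$. Let $s_i$ be the first vertex of $P_i$, so $s_1=s_2=x$ and $s_3=y$.

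The two paths other than $P_i$ form a cycle through $s_i$, so some vertex of $V_i$ is not adjacent to $s_i$. Let $z_i$ be the first such vertex on $P_i$, and let $F_i$ consist of the vertices of $V_i$ up to and including $z_i$. Define a path $Q_i$ as follows. If the first vertex of $P_i-s_i$ is adjacent to the successor of $z_i$, then $Q_i$ is obtained from $P_i-s_i$ by reversing its initial section $F_i$, so that it starts at $z_i$. Otherwise $Q_i=P_i-s_i$. Let $a_i\in F_i$ be the first vertex of $Q_i$.

From now on, $v^+$ and $v^-$ for $v\in V_i$ refer to $Q_i$. A vertex of $V_i\setminus F_i$ has the same successor on $P_i$ and on $Q_i$. By construction,
\begin{equation}\label{save}
a_i\not\sim s_i\qquad\mbox{or}\qquad a_i\not\sim z_i^+ .
\end{equation}
We will show that $a_1,a_2,a_3$ are independent and have degree sum at most $n-2$.

First, $a_1$ has no neighbor $v\in V_2$. Otherwise the paths $v\,a_1Q_1y$, $vP_2y$ and $v\back{P_2}x\back{P_3}y$ would form a spanning theta graph with the same $V_1$ and a smaller $V_2$. Next, $G$ has no cycle of any of the following kinds:
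\begin{enumerate}[label={\rm (C\arabic*)},itemsep=0pt]
\item a cycle that misses at most one vertex;
\item a cycle through $s_i$ that misses only vertices of $F_i\setminus\{z_i\}$, for some $i$;
\item a cycle that misses exactly the vertices of $V_1$ lying on one side of some $u\in V_1$ along $P_1$.
\end{enumerate}
Indeed, (C1) and (C2) give a spanning jellyfish. A cycle as in (C3) is hamiltonian or forms, with $xP_1u$ or $uP_1y$, a spanning theta graph with a smaller $V_1$. Therefore none of the situations in the following table occurs. In row 4, $\{i,j\}=\{1,2\}$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|l|c}
 & Situation & Resulting cycle & Kind\\ \hline
1 & $v\in V_1$, \ $a_2\sim v$ & $xP_1v\;a_2Q_2yP_3x$ & (C3)\\
2 & $v\in V_1$, \ $a_3\sim v$ & $vP_1y\back{P_2}x\back{Q_3}a_3\;v$ & (C3)\\
3 & $v\in F_2$, \ $a_3\sim v$ & $a_3Q_3xP_1y\back{P_2}v\;a_3$ & (C2)\\
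4 & $v\in F_3$, \ $a_i\sim v$ & $a_iQ_iy\back{P_j}x\back{P_3}v\;a_i$ & (C2)\\
5 & $v\in V_2$, \ $a_3\sim v$, \ $a_2\sim v^+$ & $a_2Q_2v\;a_3Q_3xP_1y\back{Q_2}v^+\,a_2$ & (C1)\\
6 & $v\in V_3$, \ $a_2\sim v$, \ $a_3\sim v^+$ & $a_3Q_3v\;a_2Q_2y\back{P_1}x\back{Q_3}v^+\,a_3$ & (C1)\\
7 & $v\in V_3\setminus F_3$, \ $a_1\sim v^-$, \ $a_3\sim v^+$ & $a_3Q_3v^-\,a_1Q_1y\back{P_2}x\back{Q_3}v^+\,a_3$ & (C1)\\
8 & $v\in V_3\setminus F_3$, \ $a_1\sim v$, \ $a_2\sim v^+$ & $xP_1a_1\;v\back{P_3}y\back{Q_2}a_2\;v^+P_3x$ & (C3)\\
9 & $v\in V_3\setminus F_3$, \ $a_1\sim v$, \ $v^+=x$ & $xP_1a_1\;v\back{P_3}y\back{P_2}x$ & (C3)
\end{tabular}
\end{center}

By rows 1, 2 and 4, the vertices $a_1,a_2,a_3$ are independent. The paths $Q_2$ and $Q_3$ partition the set $W=V(G)\setminus V_1$. Consider its subsets
\[
B_1=(N(a_1)\cap V_3)^+,\qquad B_2=N_{Q_2}(a_2)^-\cup N_{Q_3}(a_2),\qquad B_3=N_{Q_3}(a_3)^-\cup N_{Q_2}(a_3),
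\]
where predecessors of neighbors on $Q_i$ are taken along $Q_i$. By rows 1 and 2, $|B_2|=d(a_2)$ and $|B_3|=d(a_3)$. By~\eqref{save}, $a_1$ is not adjacent to all of the $|V_1|+1$ other vertices of $P_1$. As it has no neighbor in $V_2$, we get $d(a_1)\leq |V_1|+|B_1|$.

Rows 4 and 9 give $N(a_1)\cap F_3=\emptyset$ and $B_1\subseteq V_3\setminus F_3$. Now $B_2\cap B_3=\emptyset$ by rows 5 and 6, $B_1\cap B_3=\emptyset$ by row 7, and $B_1\cap B_2=\emptyset$ by row 8.

Finally, let $i\in\{2,3\}$. If $a_i\not\sim s_i$, then $s_i$ is in none of the three sets, because it is the last vertex of $Q_2$ or $Q_3$ and is not in $B_1$. Otherwise $a_i\not\sim z_i^+$ by~\eqref{save}, and then $z_i$ is in none of the three sets, by rows 3 and 4. So one of $x,z_2$ and one of $y,z_3$ lie in $W\setminus(B_1\cup B_2\cup B_3)$. Hence
\[
d(a_1)+d(a_2)+d(a_3)\leq |V_1|+|B_1|+|B_2|+|B_3|\leq |V_1|+|W|-2=n-2,
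\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $p(G)=n$, then apply Lemmas~\ref{findtheta} and~\ref{theta}. If $p(G)<n$, then apply Lemma~\ref{swap} when $p(G)\leq c(G)+1$, and Lemma~\ref{tight} when $p(G)\geq c(G)+2$.
\end{proof}

\section{Spanning brooms}\label{brooms}

\begin{proof}[Proof of Theorem~\ref{broom}]
A hamiltonian path is a broom, so we may assume that $p(G)<n$, and hence $n\geq 3$. If $p(G)\geq c(G)+2$, then Lemma~\ref{tight} applies. Otherwise Lemma~\ref{swap} gives a spanning jellyfish. Deleting an edge of its cycle at the vertex that carries the pendant edges leaves a spanning broom.
\end{proof}

\bigskip
{\bf Concluding remarks.}
The $2$-connectivity of $G$ is used only at the end of Lemma~\ref{tight} and in Lemma~\ref{findtheta}. Kim, Kostochka and Luo~\cite{KKL} ask how far the degree bound can be lowered in graphs of higher connectivity. Our proof does not answer this question: the counts in Lemmas~\ref{swap}, \ref{tight} and~\ref{theta} all use the bound $n-1$ with nothing to spare.

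\end{document}
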